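\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\widetilde{[0,+\infty)^{|\Gamma_1|}}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Feynman Graph Integrals on Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that holomorphic Feynman graph integrals are ultraviolet finite on every complex manifold, for a natural gauge fixing attached to an arbitrary smooth Hermitian metric. They are integrals of smooth forms over compactified Schwinger spaces, and they agree with Cauchy principal values. We also prove that the Hodge gauge $\db^*$ is finite if and only if the metric is K\"ahler.
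\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic field theory attaches to each graph the integral of a product of holomorphic derivatives of a propagator for $\db$. Unlike the configuration space integrals of S. Axelrod, I. Singer \cite{AS} and M. Kontsevich \cite{Ko}, these integrals need not converge absolutely. One regularizes them with the heat kernel \cite{Co} and asks whether the cutoff can be removed without counterterms.

On $\C^d$, this was proved for $d=1$ by S. Li \cite{Li} and for one-loop graphs in \cite{CL,Wi}, and Laman graphs were studied in \cite{BGKWY}. M. Wang \cite{W} proved it for all graphs, by extending the integrand smoothly to a compactification of the space of Schwinger parameters. The strongest results we know in curved space are those of M. Wang and J. Yan, for closed \emph{real-analytic K\"ahler} manifolds with real-analytic Hermitian bundles. They constructed the integrals as Cauchy principal values in \cite{WY1}. In \cite{WY2} they proved the smooth extension property, and showed that heat kernel, principal value and zeta function renormalizations agree.

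In this paper we remove the analyticity, K\"ahler and compactness hypotheses. Let $M$ be a complex manifold of dimension $d$, let $E$ be a holomorphic vector bundle on $M$, and choose smooth Hermitian metrics on both. Then
\[ \db^*=Q_g+\tau, \]
where $\tau$ is an operator of order zero that vanishes exactly when the metric $g$ on $M$ is K\"ahler. The operator $Q_g$ belongs to a class of gauge fixing operators that we call \textbf{admissible}. Write $W_\eps^L((\Gamma,n),\Phi)$ for the regularized integral of a decorated graph $(\Gamma,n)$ against a compactly supported form $\Phi$. See Section \ref{s:def} for the definitions.

\begin{theorem}[See Theorem \ref{t:ext}, Corollary \ref{c:fin}, Theorem \ref{t:pv}]\label{t:A}
For every admissible gauge fixing on every complex manifold, and every decorated graph, the following hold.
\begin{enumerate}[1.]
\item The limit $W_0^L=\lim_{\eps\to0}W_\eps^L$ exists. It is the integral of a smooth form over the compactified Schwinger space.
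\item The map $\Phi\mapsto W_0^L((\Gamma,n),\Phi)$ is a current.
\item This current is also given by the Cauchy principal value and by analytic regularization.
\end{enumerate}
\end{theorem}

In particular, the usual Hodge propagator is finite for all smooth K\"ahler metrics. Moreover, every closed complex manifold carries a homotopy between the identity and the harmonic projection whose graph integrals are all finite (Corollary \ref{c:closed}). It is then natural to ask whether the term $\tau$ really had to be removed. Our second result answers this for each metric.

\begin{theorem}[See Theorem \ref{t:div}]\label{t:B}
In the Hodge gauge $\db^*$, the limit $\lim_{\eps\to0}W_\eps^L$ exists for all decorated graphs and all $\Phi$ if and only if $g$ is K\"ahler. If $g$ is not K\"ahler, the wheel with $d-1$ vertices diverges like a nonzero multiple of $\eps^{-1}$.
\end{theorem}

As in \cite{WY1,WY2}, graphs may have self-loops, and for $d=2$ the divergent wheel is a self-loop. Our results concern finiteness only. We do not address the vanishing of anomalies.

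The proof of Theorem \ref{t:A} uses the variables $y=(\bar z-\bar w)/t$ of \cite{BGKWY,W}. Wang and Yan showed, by Getzler's rescaling \cite{Ge}, that in their setting the propagator is a Gaussian times a polynomial in $y$ and $dy$. We obtain this structure for every admissible gauge, up to remainders of arbitrarily high regularity, from an algebraic recursion. We then integrate by parts along a spanning forest chosen as in Hepp's sectors \cite{He}. This needs no complexification of the metric. Theorem \ref{t:B} is related to J.-M. Bismut's local index theorem for non-K\"ahler manifolds \cite{Bi}, in which the hypothesis is $\partial\db\omega=0$, for $\omega$ the fundamental form of $g$. Graph integrals detect $\partial\omega$ itself.

\medskip
\noindent\textbf{Conventions}
\begin{enumerate}
\item Charts and frames are holomorphic, repeated coordinate indices are summed, and brackets are graded commutators. Lebesgue measure is denoted by $d\mu$.
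\item In a chart, $\theta^j=d\bar z^j\wedge$, $\iota_j$ is contraction with $\partial/\partial\bar z^j$, and $\eta^i=g^{i\bar j}\iota_j$. The metric is normalized so that $\eta^i$ is the adjoint of $\theta^i$.
\item The kernel of an operator on $\Omega^{0,*}(M,E)$ is a $(0,*)$-form on $M\times M\ni(z,w)$ with values in $E\boxtimes(E^*\otimes\Omega^d_M)$. Differential operators act on kernels through $z$ unless stated otherwise. We put $u=z-w$. The identity has kernel $\delta_\Delta=\kappa\,\delta(u)\,d^d\bar u\wedge d^dw$, where $\kappa\ne0$ is a constant.
\end{enumerate}

\section{Feynman graph integrals on complex manifolds.}\label{s:def}

\subsection{Gauge fixing operators.}

\begin{definition}
A \textbf{gauge fixing operator} is a differential operator $Q$ of degree $-1$ on $\Omega^{0,*}(M,E)$ which locally equals $-\eta^i\partial_i$ plus an operator of order zero. It is \textbf{admissible} if locally
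\begin{equation}\label{e:adm}
Q=-\iota_jq^j,\qquad q^j=g^{i\bar j}\partial_i+B^j,
\end{equation}
where the $B^j$ are smooth $\End E$-valued functions.
\end{definition}

The transition functions of $\Lambda^{0,*}$ are anti-holomorphic, so \eqref{e:adm} does not depend on the chart or the frame. We do not require $Q^2=0$. The operator
\[ \Box=[\db,Q]=-g^{i\bar j}\partial_i\partial_{\bar j}+\text{lower order terms} \]
is of Laplace type and commutes with $\db$.

\begin{lemma}\label{l:tau}
Let $\tau=(\partial_kg_{b\bar c})\,\theta^c\eta^b\eta^k$. Then $Q_g=\db^*-\tau$ is admissible, and $\tau=0$ if and only if $g$ is K\"ahler.
\end{lemma}

\begin{proof}
Since $\langle d\bar z^a,d\bar z^b\rangle=g^{b\bar a}$, the formal adjoint of the coefficientwise derivative $\partial_{\bar k}$ is
\[ -\partial_k+(\partial_kg_{b\bar c})\theta^c\eta^b+\beta_k, \]
where $\beta_k$ is an $\End E$-valued function coming from the volume form and the metric of $E$. Now $\db^*=(\partial_{\bar k})^*\eta^k$ gives the first claim. The operator $\tau$ depends only on $\partial_kg_{b\bar c}-\partial_bg_{k\bar c}$, and it determines these components of $\partial\omega$. Hence it is globally defined, and it vanishes exactly when $d\omega=0$.
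\end{proof}

\subsection{Propagators and graph integrals.}

On a closed manifold we use the kernel of $\exp(-t\Box-dt\wedge Q)$, in the manner of Quillen's superconnections \cite{Qu}. This is $H_t-dt\wedge K_t$, where
\begin{equation}\label{e:duh}
H_t=e^{-t\Box},\qquad K_t=\int_0^1e^{-st\Box}\,Q\,e^{-(1-s)t\Box}\,ds .
\end{equation}
See \cite[Chapter 2]{BGV} for heat kernels of Laplace type operators. If $Q^2=0$, then $Q$ commutes with $\Box$ and $K_t=QH_t$, as in \cite{W,WY1,WY2}. The following definition also covers open manifolds.

\begin{definition}\label{d:prop}
A \textbf{propagator in Schwinger space} for $Q$ is a form $P=H-dt\wedge K$ on $t>0$ with the following property. The kernels $H$ and $tK$ are restrictions of distributions in $(t,z)\in\R\times M$, supported in $t\ge0$ and depending smoothly on $w$, such that
\[ (\partial_t+\Box)H-\delta(t)\delta_\Delta\qquad\text{and}\qquad(\partial_t+\Box)(tK)-QH \]
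are smooth on $\R\times M\times M$.
\end{definition}

We use interior parabolic regularity in the following standard form (see \cite[Section 22.1]{Ho}). For open sets $V\Subset V'\Subset\R\times M$ and all $s,N$,
\begin{equation}\label{e:par}
\|R\|_{H^s(V)}\le C\bigl(\|(\partial_t+\Box)R\|_{H^s(V')}+\|R\|_{H^{-N}(V')}\bigr),
\end{equation}
and the left side is finite whenever the right side is. Applying this to the $w$-derivatives of $H$ and $tK$ shows that $P$, extended by zero, is smooth outside $\{t=0,\ z=w\}$.

Both \eqref{e:duh} and the Gaussian propagator on $\C^d$ satisfy Definition \ref{d:prop}. Propagators exist on every $M$: extend $Q$ from coordinate balls to tori, cut the kernels \eqref{e:duh} off near the diagonal, and sum using a partition of unity in $w$.

\begin{definition}
A \textbf{decorated graph} $(\Gamma,n)$ consists of finite ordered sets $\Gamma_0,\Gamma_1$ of vertices and edges, head and tail maps $h,t:\Gamma_1\to\Gamma_0$, and a decoration $n_e$ of each edge. A decoration is a differential operator with smooth coefficients, from sections of $E\boxtimes(E^*\otimes\Omega_M^d)$ to functions on $M\times M$, which involves only holomorphic derivatives in $z$ and $w$. It acts on $(0,*)$-forms coefficientwise.
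\end{definition}

By a partition of unity, a graph weight built from holomorphic local functionals is a finite sum of the integrals we now define. Fix $L>0$ and put $K_{\eps,L}=\int_\eps^LK_t\,dt$. For $\Phi\in\Omega_c^*(M^{|\Gamma_0|})$ and cutoffs $\eps=(\eps_e)_{e\in\Gamma_1}$ in $(0,L]$, set
\begin{align*}
W_\eps^L((\Gamma,n),\Phi)&=\int_{M^{|\Gamma_0|}}\prod_{e\in\Gamma_1}(n_eK_{\eps_e,L})(z_{h(e)},z_{t(e)})\wedge\Phi,\\
\widehat W((\Gamma,n),\Phi)&=\int_{M^{|\Gamma_0|}}\prod_{e\in\Gamma_1}(n_eP)(t_e,z_{h(e)},z_{t(e)})\wedge\Phi\ \in\ \Omega^*\bigl((0,+\infty)^{|\Gamma_1|}\bigr).
\end{align*}
On a self-loop the kernel is pulled back to the diagonal. Up to a sign depending only on $d$ and $\Gamma$, the number $W_\eps^L$ is the integral of $\widehat W$ over $\prod_e[\eps_e,L]$.

\subsection{Expansion of the propagator.}

Fix a coordinate ball $U$ and a frame of $E$ over it. Put
\[ y=\frac{\bar u}{t},\qquad \psi=dy=\frac{d\bar u}{t}-\frac{\bar u\,dt}{t^2},\qquad G=e^{-g_{i\bar j}(w)u^iy^j}. \]
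Let $\mathcal P$ be the space of polynomials in the even variables $t,u,y$ and the odd variables $dt,\psi,d\bar w$, whose coefficients are smooth matrix-valued functions of $w$ times $d^dw$. We grade $\mathcal P$ and $\mathcal P[t^{-1}]$ by
\[ \deg t=2,\quad\deg u=\deg dt=1,\quad\deg d\bar w=0,\quad\deg y=-1,\quad\deg\psi=-2 . \]
Then $\bar u=ty$ has degree $1$ and $d\bar u=t\psi+y\,dt$ has degree $0$. If $p$ has degree $\nu$, then
\begin{equation}\label{e:hom}
Gp=t^{\nu/2}\,a(w,u/\sqrt t)+t^{(\nu-1)/2}\,dt\wedge b(w,u/\sqrt t),
\end{equation}
where $a$ and $b$ are Schwartz in the second variable and smooth in $w$.

\begin{proposition}\label{p:exp}
Let $P$ be a propagator for a gauge fixing operator $Q$. There are $p_m\in\mathcal P[t^{-1}]$ of degree $m-2d$, with
\[ p_0=\kappa\,\pi^{-d}\det g(w)\,\psi^1\cdots\psi^d\wedge d^dw, \]
such that for each $k$ and all large $m$ the form $P-G(p_0+\dots+p_m)$, extended by zero to $t\le0$, is of class $C^k$ on $\R\times U\times U$. If $Q$ is admissible, then all $p_m$ lie in $\mathcal P$.
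\end{proposition}

\begin{proof}
Let $\mathcal L$ be the Lie derivative along $t\partial_t$, and let $A=t\Box+dt\wedge Q$. For any $H$ and $K$,
\begin{equation}\label{e:LA}
(\mathcal L+A)(H-dt\wedge K)=t(\partial_t+\Box)H-dt\wedge\bigl((\partial_t+\Box)(tK)-QH\bigr).
\end{equation}
In our variables $\partial_i=\partial/\partial u^i$, and evaluation on the generators gives
\[ a_j:=t\iota_j=\frac{\partial}{\partial\psi^j},\qquad b_j:=t\partial_{\bar j}+dt\wedge\iota_j=\frac{\partial}{\partial y^j}. \]
Expand the coefficients of $A$ in Taylor series in $u$ and $\bar u=ty$ at $w$. This gives $A\sim A_0+A_1+\cdots$, where $A_l$ acts on $G\,\mathcal P[t^{-1}]$ and raises the degree by $l$, and
\[ A_0=-g^{i\bar j}(w)\frac{\partial}{\partial u^i}\frac{\partial}{\partial y^j}. \]
If $Q$ is admissible, then
\[ A=[\db+d_t,\,tQ]=-b_jq^j+a_j\theta^k(\partial_{\bar k}q^j),\qquad \theta^k=t\psi^k+y^kdt+d\bar w^k . \]
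No negative power of $t$ occurs here, so in this case every $A_l$ preserves $G\,\mathcal P$.

Let $\nu_t,\nu_{dt},\nu_u,\nu_y,\nu_\psi$ count the corresponding factors in a monomial. On monomials $\mathcal L=\nu_t+\nu_{dt}-\nu_y-\nu_\psi$. Writing $\phi=g_{i\bar j}(w)u^iy^j$, we have
\[ G^{-1}\mathcal LG=\mathcal L+\phi,\qquad G^{-1}A_0G=A_0+d+\nu_u+\nu_y-\phi . \]
Hence
\[ G^{-1}(\mathcal L+A_0)G=\mathcal N+A_0,\qquad\mathcal N=\nu_t+\nu_{dt}+\nu_u+d-\nu_\psi . \]
On a monomial of degree $m-2d$ we have $2\mathcal N=m+\nu_{dt}+\nu_u+\nu_y$, which is positive for $m\ge1$. Also $A_0$ preserves the degree and lowers $\nu_u$. So for $m\ge1$ the operator $\mathcal N+A_0$ is bijective on the part of degree $m-2d$, both in $\mathcal P[t^{-1}]$ and in $\mathcal P$. It annihilates $p_0$. We define $p_m$ by
\begin{equation}\label{e:rec}
(\mathcal L+A_0)(Gp_m)=-\sum_{l=1}^mA_l(Gp_{m-l}).
\end{equation}
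For admissible $Q$, induction gives $p_m\in\mathcal P$.

It remains to estimate the error. Write $G(p_0+\dots+p_m)=H^{(m)}-dt\wedge K^{(m)}$. By \eqref{e:rec} and Taylor's formula, its image under $\mathcal L+A$ is a finite sum of terms $c(z,w)\,Gp$, with $c$ smooth and $\deg p>m-2d$. Fix $k'$. By \eqref{e:hom} and \eqref{e:LA}, for large $m$ the kernels
\[ (\partial_t+\Box)H^{(m)}\qquad\text{and}\qquad(\partial_t+\Box)(tK^{(m)})-QH^{(m)} \]
on $t>0$ extend by zero to $C^{k'}$ kernels. By \eqref{e:hom} again, $H^{(m)}\to\delta_\Delta$ and $tK^{(m)}\to0$ as $t\to0$. So the differences $R=H-H^{(m)}$ and $R'=t(K-K^{(m)})$ satisfy
\[ (\partial_t+\Box)R\in C^{k'},\qquad(\partial_t+\Box)R'-QR\in C^{k'} \]
as distributions across $t=0$. Apply \eqref{e:par} and the Sobolev embedding to the $w$-derivatives of $R$, and then to those of $R'$. For $k'$ large, both $R$ and $R'$ are $C^{k+1}$. They vanish for $t\le0$, so $R'/t$ is $C^k$.
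\end{proof}

The next definition is a finite-regularity version of the regular expressions of \cite{WY1}.

\begin{definition}
A \textbf{model form} is a finite sum $G\sum c_{\alpha I}\,y^\alpha\psi^I$, where the $c_{\alpha I}$ are forms in $dt,d\bar z,d\bar w$ with coefficients smooth on $[0,+\infty)\times U\times U$. A form is \textbf{regular} if, for every $k$, it is the sum of a model form and a form of class $C^k$ up to $t=0$.
\end{definition}

\begin{corollary}\label{c:reg}
If $Q$ is admissible, then $n_eP$ is regular for every decoration $n_e$. Its pullback to the diagonal is smooth up to $t=0$.
\end{corollary}

\begin{proof}
Holomorphic derivatives annihilate $y$ and $\psi$, so they preserve model forms. On the diagonal $y$ and $\psi$ pull back to zero, so the pullback of a regular form is $C^k$ for every $k$.
\end{proof}

\section{Compactified Schwinger spaces and finiteness.}

Throughout this section $Q$ is admissible.

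\subsection{Compactified Schwinger spaces.}\label{s:loc}

We use the space $\Sch$ of \cite[Section 3.1]{W}, obtained by real blow-ups of the faces of $[0,+\infty)^{|\Gamma_1|}$. It is a manifold with corners with interior $(0,+\infty)^{|\Gamma_1|}$, and the $t_e$ define a smooth proper map from it to $[0,+\infty)^{|\Gamma_1|}$. Near each point there are a flag $\Gamma_1=S_0\supseteq S_1\supsetneq\dots\supsetneq S_m$, boundary defining functions $\rho_1,\dots,\rho_m$, and smooth functions $\xi_e>0$, such that
\begin{equation}\label{e:corner}
t_e=\xi_e\prod_{i\ge1:\ e\in S_i}\rho_i .
\end{equation}
So near each point we can reorder the edges in such a way that $t_f/t_e$ is smooth whenever $f\le e$.

Fix a point $(t^0,z^0)\in\Sch\times M^{|\Gamma_0|}$. Choose a convex coordinate neighborhood $\mathcal O$ of $t^0$ with such an order. Choose disjoint coordinate balls around the distinct points among the $z^0_i$, and a small neighborhood $\mathcal U$ of $z^0$. Let $\mathcal E$ be the set of edges with $h(e)\neq t(e)$ and $z^0_{h(e)}=z^0_{t(e)}$. The factor of any other edge is smooth on $\mathcal O\times\mathcal U$, by Corollary \ref{c:reg} and smoothness off the diagonal.

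\subsection{A Gaussian lemma.}

Let $\mathcal E'\subseteq\mathcal E$. For $e\in\mathcal E'$ put $u_e=z_{h(e)}-z_{t(e)}$ and $y_e=\bar u_e/t_e$. Go through $\mathcal E'$ in increasing order, and keep an edge unless it closes a cycle with the edges already kept. This produces a forest $T$, and for each $e\in\mathcal E'$
\begin{equation}\label{e:forest}
u_e=\sum_{f\in T,\,f\le e}c_{ef}\,u_f,\qquad y_e=\sum_{f\in T,\,f\le e}c_{ef}\,\frac{t_f}{t_e}\,y_f,\qquad c_{ef}\in\{0,\pm1\}.
\end{equation}
As coordinates on $\mathcal U$ we take $v=(u_f)_{f\in T}$, together with the positions $x$ of one vertex in each component of $(\Gamma_0,T)$. Write $y=(y_f)_{f\in T}$ and
\[ S=\sum_{e\in\mathcal E'}g_{i\bar j}(z_{t(e)})\,u_e^iy_e^j,\qquad I(F)=\prod_{f\in T}t_f^{-d}\int_{\mathcal U}F\,d\mu . \]

\begin{lemma}\label{l:gauss}
If $\mathcal O$ and $\mathcal U$ are small enough, the following holds for all $\mathcal E'$, all multi-indices $\alpha$ and all $j$. The map $\phi\mapsto I(e^{-S}y^\alpha\phi)$ is continuous from $C^{|\alpha|+3j+3}$ functions supported in a fixed compact subset of $\mathcal O\times\mathcal U$ to $C^j(\mathcal O)$.
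\end{lemma}

\begin{proof}
By \eqref{e:forest}, $S=v\cdot\mathcal My$, where $\mathcal M$ has blocks
\[ \mathcal M_{ff'}=\sum_{e\in\mathcal E'}c_{ef}c_{ef'}\frac{t_{f'}}{t_e}\,g(z_{t(e)}). \]
These are smooth on $\mathcal O\times\mathcal U$. In the interior, $\mathcal M\diag(t_f^{-1})$ is the Hermitian matrix of the form $S$ in the variables $v$. Discarding the edges outside $T$, we see that it is at least $\lambda\diag(t_f^{-1})$ for some $\lambda>0$. Hence
\[ S\ge\lambda\sum_{f\in T}|u_f|^2/t_f,\qquad\det\mathcal M\ge\lambda^{d|T|}. \]
The first inequality shows that $I(e^{-S})$ is bounded.

Let $\partial_v$ be the holomorphic gradient in $v$. Since $\partial_vy=0$, we have $\partial_vS=\mathcal M'y$, where $\mathcal M'$ is smooth and equals $\mathcal M$ at $v=0$. By the second inequality, $\mathcal M'$ is invertible at $(t^0,z^0)$. We shrink $\mathcal O\times\mathcal U$ so that it is invertible everywhere, for each of the finitely many $\mathcal E'$. Then
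\[ y\,e^{-S}=-(\mathcal M')^{-1}\partial_ve^{-S}. \]
Each integration by parts in $v$ therefore removes one factor $y$ and creates no new one. Thus
\begin{equation}\label{e:bound}
|I(e^{-S}y^\alpha\phi)|\le C\|\phi\|_{C^{|\alpha|}}
\end{equation}
on the interior of $\mathcal O$.

Let $X$ be a coordinate vector field on $\mathcal O$, possibly transverse to the boundary. Put
\[ \tilde X=X+\sum_{f\in T}(Xt_f)\,y_f\cdot\frac{\partial}{\partial\bar u_f}. \]
Then $\tilde Xv=0$ and $\tilde Xy=0$. The divergence of the second summand is $d\sum_f(Xt_f)/t_f$, which is minus the logarithmic derivative of $\prod_ft_f^{-d}$ along $X$. Integration by parts gives
\[ X\,I(F)=I(\tilde XF). \]
Now $\tilde XS=v\cdot(\tilde X\mathcal M)y$ is a polynomial of degree at most two in $y$ with smooth coefficients. So $\tilde X(e^{-S}y^\alpha\phi)$ is a sum of terms $e^{-S}y^{\alpha'}\phi'$, where $|\alpha'|\le|\alpha|+2$ and $\phi'$ involves at most one derivative of $\phi$. By \eqref{e:bound}, all derivatives of order at most $j+1$ are bounded by $C\|\phi\|_{C^{|\alpha|+3j+3}}$. Since $\mathcal O$ is convex, the function extends to a $C^j$ function on $\mathcal O$.
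\end{proof}

\subsection{Finiteness of Feynman graph integrals.}

\begin{theorem}\label{t:ext}
For every decorated graph, $\widehat W((\Gamma,n),\Phi)$ extends to a smooth form on $\Sch$. The extension depends continuously on $\Phi\in\Omega_c^*(M^{|\Gamma_0|})$.
\end{theorem}

\begin{proof}
Use a partition of unity to work on $\mathcal O\times\mathcal U$, and absorb the edges outside $\mathcal E$ into the test form. By Corollary \ref{c:reg}, it suffices to prove the following.

\emph{Claim.} Let $p_e$, $e\in\mathcal E'\subseteq\mathcal E$, be regular forms. For each $j$ there is a $k$ such that
\[ \Psi\longmapsto\int_{\mathcal U}\prod_{e\in\mathcal E'}p_e(t_e,z_{h(e)},z_{t(e)})\wedge\Psi \]
is continuous from $C^k$ forms supported in a fixed compact subset of $\mathcal O\times\mathcal U$ to $C^j$ forms on $\mathcal O$.

Suppose first that all $p_e$ are model forms. By \eqref{e:forest}, $y_e$ and $dy_e$ are polynomials in $y_f$ and $dy_f$, $f\in T$, with coefficients smooth on $\mathcal O$. Substitute also $d\bar u_f=t_f\,dy_f+y_f\,dt_f$ in $\Psi$ and in the coefficients of the $p_e$. The integrand becomes a sum of terms
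\[ e^{-S}y^\alpha\phi\,(dy)^J\wedge\gamma, \]
where $\phi$ is as in Lemma \ref{l:gauss}, and $\gamma$ is a monomial in $dv,dx,d\bar x$ and the coordinate differentials of $\mathcal O$. The fiber integral requires all the differentials $d\bar v$. So only terms containing every component of $dy$ contribute, and in these $(dy)^J$ may be replaced by $\prod_ft_f^{-d}d^d\bar u_f$. The Claim now follows from Lemma \ref{l:gauss}.

In general we use induction on $|\mathcal E'|$ and, for fixed $\mathcal E'$, on the number of $p_e$ that are not model forms. Let $p_e$ be one of them. Let $k'$ be the integer given by the Claim for $\mathcal E'\setminus\{e\}$ and the same $j$. Write $p_e=p'+R$, with $p'$ a model form and $R\in C^{k'}$. The term with $R$ is handled by the first induction, with test form $R\wedge\Psi$. The term with $p'$ is handled by the second.
\end{proof}

\begin{corollary}\label{c:fin}
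The limit $W_0^L=\lim W_\eps^L$ exists as the $\eps_e$ tend to zero independently, and it is a current in $\Phi$. The same is true if we add to each $K_{\eps_e,L}$ a smooth kernel that converges in $C^\infty$.
\end{corollary}

\begin{proof}
The part of $\Sch$ over $[0,L]^{|\Gamma_1|}$ is compact. So $\widehat W$ is absolutely integrable there, and $|W_\eps^L|\le C\|\Phi\|_{C^k}$ uniformly in $\eps$, for $\Phi$ supported in a fixed compact set. This proves the first statement. For the second, expand the product over the edges, absorb the smooth kernels into $\Phi$, and apply the first statement and the uniform bound to the subgraphs.
\end{proof}

For $Q=\db^*$ on $\C^d$ or on a closed K\"ahler manifold, $\int_L^{L'}K_t\,dt$ converges in $C^\infty$ as $L'\to+\infty$. So in these cases Corollary \ref{c:fin} includes the limit $L\to+\infty$. In general $\Box$ need not be self-adjoint, and we have the following substitute.

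\begin{corollary}\label{c:closed}
Let $M$ be any closed complex manifold, and let $\mathcal H$ be the harmonic projection of the Hodge Laplacian. There is a smooth kernel $R$ such that $[\db,K_{0,L}+R]=1-\mathcal H$. All graph integrals of $K_{\eps,L}+R$ converge as $\eps\to0$.
\end{corollary}

\begin{proof}
By \eqref{e:duh}, $[\db,K_{0,L}]=1-e^{-L\Box}$. Let $\mathsf h$ be the Hodge homotopy, so that $[\db,\mathsf h]=1-\mathcal H$. Then $R=\mathsf h\,e^{-L\Box}-\mathcal HK_{0,L}$ satisfies $[\db,R]=e^{-L\Box}-\mathcal H$. Its kernel is smooth, because $\mathsf h$ and the transpose of $K_{0,L}$ preserve smooth sections. Now apply Corollary \ref{c:fin}.
\end{proof}

\subsection{Cauchy principal values.}

Let $r$ be a smooth function on $M\times M$ which is positive off the diagonal, and which near the diagonal has the form
\begin{equation}\label{e:r}
r=s_{i\bar j}(z,w)\,u^i\bar u^j,\qquad s\text{ smooth},\quad s(z,z)>0 .
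\end{equation}

\begin{lemma}
The squared distance of any smooth Hermitian metric satisfies \eqref{e:r} near the diagonal.
\end{lemma}

\begin{proof}
Normalize it so that $r=g_{i\bar j}u^i\bar u^j+O(|u|^3)$. Then $g^{i\bar j}\partial_ir\,\partial_{\bar j}r=r$. Let $r_0(u)=O(|u|^3)$ be the part of the Taylor series of $r$ that is free of $\bar u$. Setting $\bar u=0$ gives $(u^i+O(|u|^2))\partial_ir_0=r_0$. A lowest order term of $r_0$ would have degree one, so $r_0=0$. Since $r$ is real, every term of the series is divisible by some $u^i\bar u^j$. Borel's lemma gives \eqref{e:r} up to a function flat along the diagonal, and such a function is a smooth multiple of $|u|^2$.
\end{proof}

Put $F=\prod_{i<j}r(z_i,z_j)$ and $\Omega_\eps=\prod_en_eK_{\eps_e,L}$. On $\{F>0\}$ the form $\Omega_\eps$ is smooth also for $\eps=0$. Here a self-loop is given its smooth limit, which exists by Corollary \ref{c:reg}.

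\begin{theorem}\label{t:pv}
We have
\[ W_0^L((\Gamma,n),\Phi)=\lim_{\delta\to0}\int_{F>\delta}\Omega_0\wedge\Phi . \]
The function $Z(\lambda)=\int F^\lambda\,\Omega_0\wedge\Phi$, defined for large $\operatorname{Re}\lambda$, extends holomorphically to $\operatorname{Re}\lambda>-c$ for some $c>0$, and $Z(0)=W_0^L((\Gamma,n),\Phi)$.
\end{theorem}

Resolving the diagonals and averaging over tori, as we do below, is the classical method for principal value currents \cite{HL,Sa}. Resolution was applied to graph integrals in \cite{WY1}.

\begin{proof}
Let $\nu_\eps$ be the pushforward of $\Omega_\eps\wedge\Phi$ to $(0,+\infty)$ under $F$, and put $\|\nu\|=\int s^{-c}\,d|\nu|(s)$. We show that, for small $c>0$ and some $k$,
\begin{equation}\label{e:nu}
\|\nu_\eps\|\le C\|\Phi\|_{C^k}\quad(\eps\ge0),\qquad\|\nu_\eps-\nu_0\|\to0\quad(\eps\to0).
\end{equation}
This suffices. Indeed, $\nu_\eps$ has total mass $W_\eps^L$ for $\eps>0$, so $\nu_0$ has total mass $W_0^L$. The two expressions in the theorem are $\lim_\delta\nu_0((\delta,+\infty))$ and $\int s^\lambda d\nu_0$. The integral defining $Z$ converges absolutely for large $\operatorname{Re}\lambda$, because $\Omega_0$ grows at most like a power of $1/F$.

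We localize to $\mathcal U$ and prove \eqref{e:nu} for $C^k$ test forms, with arbitrary regular forms $p_e$ in place of $n_eP$. If $R$ is $C^k$ up to $t=0$, then $\int_\eps^LR\to\int_0^LR$ in $C^k$. So the double induction in the proof of Theorem \ref{t:ext} reduces us to model forms, provided $c$ does not depend on these forms.

By \cite{FM}, or by Hironaka's principalization, there is a proper modification of $\mathcal U$, biholomorphic off the diagonals, with the following property. Near each of its points there are centered coordinates $x_1,\dots,x_N$ in which every difference $z_i-z_j$ of points in the same ball is a monomial times a nowhere zero holomorphic vector. We use a finite partition of unity on this modification. By \eqref{e:r}, $F=|x^a|^2F_1$ with $F_1$ smooth and positive.

Consider one edge, with $u=\mathfrak m\hat u$ and $\mathfrak m$ a monomial. Put $\varsigma=|\mathfrak m|^2/t$ and $\vartheta=d\bar{\mathfrak m}/\bar{\mathfrak m}-dt/t$. Then $G=e^{-\varsigma b(x)}$ with $b$ smooth and positive, and
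\[ y=\mathfrak m^{-1}\varsigma\,\overline{\hat u},\qquad\psi=\mathfrak m^{-1}\varsigma\,\bigl(d\overline{\hat u}+\overline{\hat u}\,\vartheta\bigr). \]
Since $\vartheta^2=0$ and $\varsigma\,d\bar{\mathfrak m}/\bar{\mathfrak m}=\mathfrak m\,d\bar{\mathfrak m}/t$, the $dt$-coefficient of a model form is
\begin{equation}\label{e:blow}
\mathfrak m^{-l}\,t^{-1}e^{-\varsigma b(x)}\sum_{i\ge0}\varsigma^i\gamma_i(t,x)
\end{equation}
for some $l$, with finitely many forms $\gamma_i$ that are smooth up to $t=0$.

If $a\neq0$, say $a_1>0$, we replace $x_1$ by $x_1F_1^{1/(2a_1)}$. This is a smooth change of coordinates near the origin, after which $F=|x^a|^2$. It multiplies each monomial by a smooth positive function, so it preserves the shape of \eqref{e:blow}. If $a=0$, the chart misses the diagonals and there is nothing to prove.

The integral of \eqref{e:blow} over $[\eps,L]$ is $\mathfrak m^{-l}f_\eps(x,|\mathfrak m|^2)$, where
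\[ f_\eps(x,s)=\sum_i\int_\eps^L(s/t)^ie^{-sb(x)/t}\gamma_i(t,x)\frac{dt}{t}. \]
At fixed $s>0$, every $x$-derivative of $f_\eps$ is $O(1+|\log s|)$ uniformly in $\eps\ge0$, and $f_\eps\to f_0$. Put $\varrho=(|x_1|,\dots,|x_N|)$. The whole integrand therefore has the form $x^{-\ell}\Psi_\eps(x,\varrho)\,d\mu$ for a multi-index $\ell$, with
\[ \|\Psi_\eps(\cdot,\varrho)\|_{C^{|\ell|}}\le C\|\Phi\|_{C^{|\ell|}}\prod_j(1+|\log\varrho_j|)^{|\Gamma_1|}. \]

Let $J_\eps(\varrho)$ be the integral of $x^{-\ell}\Psi_\eps(x,\varrho)$ over the angles of $x$. A polynomial in $x_j,\bar x_j$ of degree less than $\ell_j$ integrates to zero against $x_j^{-\ell_j}$ over a circle. Subtract the Taylor polynomial of that degree in each variable in turn. The remainder is $O(\varrho^\ell)$, so
\[ |J_\eps(\varrho)|\le C\|\Psi_\eps(\cdot,\varrho)\|_{C^{|\ell|}} . \]
The contribution of our chart to $\nu_\eps$ is the pushforward of $J_\eps\prod_j\varrho_j\,d\varrho_j$ under $\varrho\mapsto\varrho^{2a}$. If $ca_j<1$ for all $j$, dominated convergence gives \eqref{e:nu}. This condition involves only $F$ and the modification.
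\end{proof}

\begin{remark}
One can also insert $\prod_et_e^{\lambda_e}$ in the integral of $\widehat W$ over $(0,L]^{|\Gamma_1|}$. By Theorem \ref{t:ext} and \eqref{e:corner}, the result is holomorphic near $\lambda=0$, and its value there is the unregularized integral of $\widehat W$.
\end{remark}

\section{The Hodge gauge on non-K\"ahler manifolds.}

If $g$ is K\"ahler, then $\db^*$ is admissible by Lemma \ref{l:tau}, and all its graph integrals are finite. To finish the proof of Theorem \ref{t:B}, suppose that $g$ is not K\"ahler. Then $d\ge2$, and there are a coordinate ball $U$ and an index $c$ such that
\[ \Theta=\partial_2g_{1\bar c}-\partial_1g_{2\bar c} \]
does not vanish identically.

\subsection{The divergent graph.}

Put $l=d-1$. Let $\Gamma$ be the wheel with vertices $1,\dots,l$, whose edge $e$ has head $e$ and tail $e+1$ modulo $l$. Decorate each edge by the operator of order zero which, near the support of our test form, extracts the $(1,1)$ matrix entry in a frame of $E$. Let $c_1,\dots,c_l$ be the indices other than $c$. For $\chi\in C_c^\infty(U^l)$ put
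\[ \Phi=f\prod_{i=1}^ld\bar z_i^{c_i}\wedge d^dz_i,\qquad f=\chi(z_1,\dots,z_l)\prod_{e=1}^{l-1}\bigl(z_e^{e+2}-z_{e+1}^{e+2}\bigr), \]
where the superscripts are coordinate indices.

\begin{theorem}\label{t:div}
Let $Q=\db^*$, and let all edges have the same cutoff $\eps$. There is a constant $C_d\ne0$ such that
\[ W_\eps^L((\Gamma,n),\Phi)=\frac{C_d}{\eps}\int_U\chi(x,\dots,x)\,\Theta(x)\,d\mu(x)+O(\eps^{-1/2}). \]
In particular, the limit as $\eps\to0$ does not exist for suitable $\chi$.
\end{theorem}

We compare $\db^*$ with $Q_g$, and mark the objects that belong to $\db^*$ with a prime. Write $Gp_m=H_m-dt\wedge K_m$ in Proposition \ref{p:exp}. From now on $Q_0=-\eta^i\partial_i$, $\Box_0=[\db,Q_0]$ and $\tau$ have their coefficients frozen at $w$, and $\sigma=[\db,\tau]$. Thus $H_0$ is the kernel of $e^{-t\Box_0}$, and $K_0'=K_0=Q_0H_0$.

\begin{lemma}\label{l:var}
We have $K_1'-K_1=\bigl(\tau-\tfrac t2(\sigma Q_0+Q_0\sigma)\bigr)H_0$.
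\end{lemma}

\begin{proof}
We have $A_1'-A_1=t\sigma+dt\wedge\tau$. By \eqref{e:rec}, $G(p_1'-p_1)$ is the unique solution $Y$ of degree $1-2d$ of
\[ (\mathcal L+A_0)Y=-(t\sigma+dt\wedge\tau)Gp_0=-t\sigma H_0-dt\wedge(\tau-t\sigma Q_0)H_0 . \]
The operators $Q_0,\tau,\sigma$ commute with $\Box_0$. So \eqref{e:LA} shows that
\[ Y=-t\sigma H_0-dt\wedge\bigl(\tau-\tfrac t2(\sigma Q_0+Q_0\sigma)\bigr)H_0 \]
is this solution.
\end{proof}

\subsection{Proof of Theorem \ref{t:div}.}

Let $\mathsf k_t(z,w)\in\End\Lambda^*(d\bar z^1,\dots,d\bar z^d)$ be the ordinary matrix kernel of the $(1,1)$ entry of $K_t$. Composing operators corresponds to wedging and integrating their kernel forms. The top-degree part of a kernel form on the diagonal is a fixed nonzero multiple of the supertrace of the matrix kernel, since both vanish on $\theta^I\iota_J$ unless $I=J=\{1,\dots,d\}$. Hence, up to a nonzero constant depending only on $d$,
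\begin{equation}\label{e:str}
W_\eps^L=\int_{[\eps,L]^l}dt\int_{U^l}f\,\Str\bigl(\theta^{c_1}\mathsf k_{t_1}(z_1,z_2)\cdots\theta^{c_l}\mathsf k_{t_l}(z_l,z_1)\bigr)\,d\mu .
\end{equation}
The same formula holds for $W'$. By Corollary \ref{c:fin}, $W_\eps^L=O(1)$, so it suffices to compute $W'-W$.

\emph{Step 1: reduction to constant coefficients.} Say that a kernel has order $j$ if, on compact sets and for all $N$, it is
\[ O\bigl(t^{-d+(j-1)/2}(1+|u|/\sqrt t)^{-N}\bigr). \]
By \eqref{e:hom} and Proposition \ref{p:exp}, $K_j$ has order $j$ and $K-K_0-K_1$ has order $2$. The same holds for $K'$.

Put $|t|=\sum_et_e$. Suppose that the edges carry kernels of orders $j_e$, and that the remaining factor is $O(\max_i|z_i-z_l|^a)$. Bound the kernel with the largest $t_e$ by its supremum, and integrate along the tree formed by the other edges. The position integral is then
\[ O\Bigl(|t|^{-d+(a+\sum j_e)/2}\prod_et_e^{-1/2}\Bigr). \]
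If $a+\sum j_e\ge d$, its integral over $[\eps,L]^{d-1}$ is $O(\eps^{-1/2})$.

For our $f$ we have $a=d-2$, so terms with $\sum j_e\ge2$ are negligible. The term with $\sum j_e=0$ cancels in $W'-W$. There remain the terms with $K_1'-K_1$ on one edge and $K_0$ on the others. In these we freeze all coefficients at $x=z_l$, replace $\chi$ by $\chi(x,\dots,x)$, and let $z_1,\dots,z_{l-1}$ range over $\C^d$. Each error has $a=d-1$ and $\sum j_e=1$, so it is negligible too.

\emph{Step 2: the supertrace.} All operators now have constant coefficients. Multiplying the kernel of such an operator $R$ by $u^b$ gives the kernel of $[z^b,R]$. So the integral over $z_1,\dots,z_{l-1}$ is the supertrace of the diagonal value of the kernel of
\begin{equation}\label{e:word}
\theta^{c_1}[z^3,R_1]\cdots\theta^{c_{l-1}}[z^d,R_{l-1}]\,\theta^{c_l}R_l,
\end{equation}
where $R_e$ is the operator on the edge $e$.

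Every term of \eqref{e:word} contains exactly $d$ factors $\theta$ and $d$ factors $\eta$. The supertrace vanishes on shorter words, so we may treat all these factors as anticommuting. With this convention, Lemma \ref{l:var} shows that the sum over the choice of the special edge is the derivative at $s=0$ of \eqref{e:word} with
\[ R_e=q\,e^{-t_e(\Box_0+s\sigma)},\qquad q=Q_0+s\tau . \]
Put $\zeta^b=g^{b\bar j}\partial_{\bar j}$. Since $\tau$ and $\sigma$ contain no holomorphic derivatives,
\[ [z^b,R_e]=(\eta^b-t_e\zeta^bq)\,e^{-t_e(\Box_0+s\sigma)} . \]
The element $q$ is odd, so $q^2=0$, and $R_l$ already contains a factor $q$. Hence \eqref{e:word} equals
\[ \pm\,\theta^{c_1}\cdots\theta^{c_l}\eta^3\cdots\eta^d\,q\,e^{-|t|(\Box_0+s\sigma)}, \]
and its derivative at $s=0$ is
\[ \pm\,\theta^{c_1}\cdots\theta^{c_l}\eta^3\cdots\eta^d\,(\tau-|t|\sigma Q_0)\,e^{-|t|\Box_0}. \]

Write $\tau=\tau_{bk}\eta^b\eta^k$, where $\tau_{bk}=\frac12(\partial_kg_{b\bar a}-\partial_bg_{k\bar a})\theta^a$ is odd and antisymmetric. From $[\db,\eta^b]=\zeta^b$ we get
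\[ \sigma=-2\tau_{bk}\zeta^b\eta^k,\qquad\sigma Q_0=2\tau_{bk}\eta^k\eta^i\zeta^b\partial_i . \]
The kernel of $e^{-|t|\Box_0}$ has diagonal value $(\pi|t|)^{-d}\det g$. That of $\zeta^b\partial_ie^{-|t|\Box_0}$ has $-\delta^b_i/|t|$ times this value. So on the diagonal $\tau-|t|\sigma Q_0$ is replaced by $\tau-2\tau=-\tau$. Finally,
\[ \Str(\theta^{c_1}\cdots\theta^{c_l}\eta^3\cdots\eta^d\,\tau)=\pm\,\Theta/\det g . \]
The integral over $z_1,\dots,z_{l-1}$ is therefore $\pm(\pi|t|)^{-d}\,\Theta(x)$.

\emph{Step 3: the Schwinger integral.} Successive integration gives
\[ \int_{[\eps,L]^{d-1}}|t|^{-d}\,dt=\frac{1}{(d-1)!\,(d-1)\,\eps}+O(1). \]
Together with Steps 1 and 2, this proves Theorem \ref{t:div}, and hence Theorem \ref{t:B}. \qed

\end{document}
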